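# Mean Field Equilibrium with Complementarities from a Single Fixed Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Adlakha and Johari on existence of mean field equilibrium in stochastic games with strategic complementarities. Their proof nests three fixed point problems; ours uses one. When continuation values are ordered by their increments, one period of optimization and one period of population dynamics form a monotone map, whose fixed points solve Bellman's equation and the invariance equation together.

The original statement needs one qualification. If the transition kernel is only weakly continuous in the action, a player may have no optimal strategy, as we show by example. This is the only obstruction: an equilibrium exists whenever optimal strategies do, and approximate equilibria always exist. We also obtain largest and smallest equilibria.

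## 1. Introduction

In many large populations, an individual gains more from improving her own state when the states of others are high. Securing a computer is worth more in a secure network, and maintaining a profile is worth more in a well-used recommender system. Dynamic games with this feature are said to have *strategic complementarities*.

A *mean field equilibrium* of such a game consists of a strategy and a distribution of states. The strategy is optimal against the distribution, and the distribution is invariant under the strategy. Adlakha and Johari (2010, Theorem 2), henceforth AJ, show that complementarities yield an equilibrium without convexity, and without continuity in the distribution. (All statements and numbering refer to the arXiv version of their paper.)

Their proof, in eight lemmas, solves three fixed point problems in turn. For each distribution it solves a dynamic program, and uses value iteration and Topkis' theorem to compare the solutions. For each monotone strategy it finds extremal invariant distributions, and compares them by a parametric form of Tarski's theorem. It then applies Tarski's theorem to the composite map.

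We show that neither inner problem has to be solved in advance. We treat the continuation value as a second unknown and advance both unknowns by a single period. A steeper continuation value and a higher population lead to higher actions. One period later, the value is again steeper and the population is again higher. Our results are as follows.

1. *Existence.* A one-period comparison and one fixed point argument prove the theorem. We use no value iteration, no existence theory for dynamic programs or invariant distributions, and no parametric fixed point theorem.

2. *Optimal strategies.* The first lemma in AJ's proof asserts that optimal strategies exist. This is correct if continuity of the kernel is understood in the sense which that lemma uses, and in that case we recover their theorem verbatim. Under weak continuity alone, the lemma and the theorem are both false. Our theorem covers every game in their class for which the lemma holds, and the same argument gives approximate equilibria for the whole class.

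3. *Largest and smallest equilibria.* AJ find extremal equilibria among those with nondecreasing strategies. We show that these bound all equilibria.

Section 2 sets out the model. Section 3 states the results and gives the construction, and Section 4 concludes. Section 3.1 and Appendix A together contain the entire existence proof.

Several ingredients come from earlier work. Viewing an equilibrium as a value function paired with a distribution is standard in mean field games (Lasry and Lions 2007; Gomes et al. 2010). The one-period population update appears in AJ's myopic learning dynamics, in Lee et al. (2021) for finite games, and in Light and Weintraub (2022). All three solve the dynamic program for each distribution before updating. The inequalities behind our comparison are those of Topkis (1998), Hopenhayn and Prescott (1992), and AJ, and we reprove what we need. Our rule for selecting actions is in the spirit of Kukushkin (2009), who constructs monotone selections for exact and approximate optimization.

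The closest precedent for updating values along with behavior is Sleet (2001), whose algorithm for a price-setting game iterates on values and policies. Related monotone methods are used by Balbus et al. (2014, 2022) for Markov equilibria, and by Więcek (2017) and Dianetti et al. (2022) for other mean field models. Our contribution is the reduction of AJ's general theorem to one monotone map on value–distribution pairs, together with the treatment of optimal strategies.

## 2. Model and Definitions

### 2.1. Stochastic Games

A game $\Gamma=(\mathcal X,\mathcal A,\mathbb P,\pi,\beta)$ is played by a large population in periods $t=0,1,\ldots$.

*States.* Individual states lie in a nonempty compact set $\mathcal X\subset\mathbb R$, with endpoints $\underline x$ and $\overline x$. A *population state* is an element of $\mathfrak F$, the set of Borel probability measures on $\mathcal X$.

*Actions.* In state $x$, a player chooses from a nonempty compact set $\mathcal A(x)\subset\mathbb R$. The union $\mathsf A$ of these sets is compact.

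*Payoffs and transitions.* For $(x,a,f)\in\mathcal X\times\mathsf A\times\mathfrak F$, the payoff is $\pi(x,a,f)$ and the next state has law $\mathbb P(\cdot\mid x,a,f)$. The discount factor is $\beta\in(0,1)$. For bounded Borel $u$ we write
$$E_fu(x,a)=\int u(y)\,\mathbb P(dy\mid x,a,f).$$

### 2.2. Mean Field Equilibrium

A *strategy* is a function $\mu$ with $\mu(x)\in\mathcal A(x)$ for all $x$. Against a fixed population state $f$ it earns
$$V(x\mid\mu,f)=\mathbb E\Big[\sum_{t\ge0}\beta^t\pi(x_t,\mu(x_t),f)\Big],$$
where $x_0=x$ and $x_{t+1}\sim\mathbb P(\cdot\mid x_t,\mu(x_t),f)$. Let $V^*(x\mid f)=\sup_\mu V(x\mid\mu,f)$, and let $\mathcal P(f)$ be the set of strategies that attain this supremum at every $x$.

If the population is in state $f$ and plays $\mu$, its next state is
$$Q(\mu,f)(S)=\int\mathbb P(S\mid x,\mu(x),f)\,f(dx),$$
defined when the integrand is measurable for all Borel sets $S$.

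**Definition 1.** A pair $(\mu,f)$ is a *mean field equilibrium* if $\mu\in\mathcal P(f)$ and $Q(\mu,f)=f$.

### 2.3. Lattice-Theoretic Preliminaries

Pairs $(x,a)$ are ordered coordinatewise, with minimum $\wedge$ and maximum $\vee$. A function $W$ is *supermodular* if $W(p)+W(q)\le W(p\wedge q)+W(p\vee q)$ for all $p,q$. A *chain* is a totally ordered set. Every nondecreasing real function on $\mathcal X$ is bounded and Borel.

We order $\mathfrak F$ by stochastic dominance: $f\preceq f'$ if $\int u\,df\le\int u\,df'$ for all nondecreasing $u$. The least and greatest elements are the point masses $\delta_{\underline x}$ and $\delta_{\overline x}$. It is standard that $\mathfrak F$ is a complete lattice. The supremum of a nonempty family is given by the pointwise infimum of its distribution functions, and its infimum is the supremum of its lower bounds.

## 3. Existence of Mean Field Equilibria

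The following is Definition 6 of AJ, written in our notation.

**Definition 2.** $\Gamma$ is a *stochastic game with complementarities* if the following hold for all nondecreasing $u:\mathcal X\to\mathbb R$ and all $f\preceq f'$.

1. $\pi(x,a,f)$ is nondecreasing in $x$, continuous in $a$, and supermodular in $(x,a)$.
2. $\pi(x,a,f')-\pi(x,a,f)$ is nondecreasing in $(x,a)$.
3. $E_fu(x,a)$ is supermodular in $(x,a)$ and nondecreasing in each of $x$, $a$, and $f$. The kernel is weakly continuous in $a$.
4. $E_{f'}u(x,a)-E_fu(x,a)$ is nondecreasing in $(x,a)$.
5. If $x\le x'$, $a\in\mathcal A(x)$, and $a'\in\mathcal A(x')$, then $a\wedge a'\in\mathcal A(x)$ and $a\vee a'\in\mathcal A(x')$. Also, $\sup_{a\in\mathcal A(x)}\pi(x,a,f)$ is nondecreasing in $x$.
6. Each $\mathbb P(\cdot\mid x,a,f)$ is concentrated on a countable set.

Condition 1 bounds the payoff for each $f$. By condition 6, only countably many states are reachable from a given state under a given strategy. Thus $V(x\mid\mu,f)$ is defined for every strategy.

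AJ state that every such game has an equilibrium. Their Lemma 2 obtains optimal strategies by inferring continuity of $a\mapsto E_fV^*(x,a)$ from weak continuity of the kernel. The inference can fail, because $V^*$ may jump.

**Example 1 (No optimal strategy).** Let $\mathcal X=\mathcal A(x)=[0,1]$, $\mathbb P(\cdot\mid x,a,f)=\delta_a$, and $\pi(x,a,f)=\mathbf 1\{x>0\}-a$. Nothing depends on $f$, the kernel does not depend on $x$, and the payoff is additively separable. Conditions 1–6 are then immediate. A strategy that generates actions $a_0,a_1,\ldots$ from state $x$ earns
$$\mathbf 1\{x>0\}+\sum_{t\ge0}\beta^t\big(\beta\,\mathbf 1\{a_t>0\}-a_t\big).$$
Each term in parentheses is strictly below $\beta$, and a small constant positive action brings all of them arbitrarily close to $\beta$. Hence $\mathcal P(f)$ is empty for every $f$, and there is no equilibrium. ∎

The existence theorem must therefore allow for this possibility. Our main result shows that nothing else can go wrong.

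**Theorem 1.** *Let $\Gamma$ be a stochastic game with complementarities. There are a population state $f$ and a nondecreasing strategy $\mu$ such that $Q(\mu,f)=f$, and such that $\mu\in\mathcal P(f)$ unless $\mathcal P(f)$ is empty. In particular, if an optimal strategy exists against every population state, then $\Gamma$ has a mean field equilibrium.*

We use a classical relative of Tarski's theorem. Its short proof is included in Appendix A.

**Theorem 2 (Abian and Brown 1961; Markowsky 1976).** *Let $L$ be a partially ordered set with a least element, in which every nonempty chain has a supremum. Then every nondecreasing $F:L\to L$ has a fixed point that lies below each $t$ with $F(t)\preceq t$.*

### 3.1. Theorem 1: Construction and Proof Sketch

**Step 1. Normalize the payoff.** Subtract $\pi(\underline x,\min\mathsf A,f)$ from $\pi(x,a,f)$. By condition 2, the new payoff is nondecreasing in $f$. It therefore lies between its values at $(\underline x,a,\delta_{\underline x})$ and $(\overline x,a,\delta_{\overline x})$, which are continuous functions of $a$ on a compact set. After a positive affine change, we may assume that
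$$0\le\pi\le1-\beta,\qquad \pi\text{ is nondecreasing in }f.\tag{1}$$
These changes preserve Definition 2 and the sets $\mathcal P(f)$.

**Step 2. Order values by their increments.** Let $\mathcal V$ be the set of nondecreasing functions $v:\mathcal X\to[0,1]$, and put
$$v\preceq v'\iff v'-v\text{ is nonnegative and nondecreasing}.$$
The pointwise order would not serve, since it is a steeper continuation value that rewards higher actions. Give $\mathcal L=\mathcal V\times\mathfrak F$ the product order. It satisfies the hypotheses of Theorem 2 (Lemma 1).

**Step 3. Advance one period.** For $s=(v,f)\in\mathcal L$, let
$$W_s(x,a)=\pi(x,a,f)+\beta E_fv(x,a),\qquad T_s(x)=\sup_{a\in\mathcal A(x)}W_s(x,a).$$
The supremum need not be attained, so we select actions as follows. Call $a\in\mathcal A(x)$ a *record* at $(x,s)$ if $W_s(x,a)\ge W_s(x,b)$ for all $b\in\mathcal A(x)$ with $b\le a$. The lowest feasible action is a record. Let $\mu_s(x)$ be the supremum of the records, which lies in $\mathcal A(x)$ by compactness. Define
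$$\Psi(s)=\big(T_s,\;Q(\mu_s,f)\big).$$
This is a nondecreasing map of $\mathcal L$ into itself (Lemma 2).

**Step 4. Take a fixed point.** If $\Psi(v,f)=(v,f)$, the first coordinate is Bellman's equation and the second is invariance. It follows that $v=V^*(\cdot\mid f)$ (Lemma 3). Finally, $\mu_s(x)$ is the largest maximizer of $W_s(x,\cdot)$ whenever a maximizer exists.

### 3.2. Optimal and Approximately Optimal Strategies

Two conditions on the primitives exclude Example 1.

**Assumption 1.** At least one of the following holds.

(a) $E_fu(x,a)$ is continuous in $a$ for every nondecreasing $u$.

(b) The set $\{(x,a):a\in\mathcal A(x)\}$ is closed, and for each $f$ the payoff and the kernel (in the weak topology) are jointly continuous in $(x,a)$.

Part (a) is the continuity on which AJ's proof relies. It follows from Definition 2 when $\mathcal X$ or $\mathsf A$ is finite. It also holds for their mixture kernels $qF+(1-q)G$ when the weight $q$ is continuous in $a$.

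**Proposition 1.** *If a stochastic game with complementarities satisfies Assumption 1, then $\mathcal P(f)$ is nonempty for every $f$. Hence the game has a mean field equilibrium.*

Without Assumption 1, the same construction gives equilibria up to any tolerance.

**Corollary 1.** *For every stochastic game with complementarities and every $\varepsilon>0$, there are a population state $f$ and a nondecreasing strategy $\mu$ with $Q(\mu,f)=f$ and $V(x\mid\mu,f)\ge V^*(x\mid f)-\varepsilon$ for all $x$.*

### 3.3. Largest and Smallest Equilibria

Corollary 1 of AJ bounds the equilibria whose strategies are nondecreasing. The one-period map makes that restriction unnecessary.

**Corollary 2.** *A stochastic game with complementarities that satisfies Assumption 1 has equilibria $(\underline\mu,\underline f)$ and $(\overline\mu,\overline f)$, with nondecreasing strategies, such that every equilibrium $(\nu,f)$ satisfies*
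$$\underline f\preceq f\preceq\overline f,\qquad \underline\mu\le\nu\le\overline\mu.$$

## 4. Conclusion

Existence of mean field equilibrium under complementarities reduces to a comparison over one period. The infinite horizon enters only after the fixed point has been found, through a telescoping sum.

We note two limits of scope. First, we have not revisited AJ's results on convergence of learning dynamics or on comparative statics. Second, our argument uses scalar states and actions, as their theorem does. In particular, the selection by records depends on the actions being totally ordered.

## Appendix A. Proofs: Theorems 1 and 2

Throughout the appendices the payoff is normalized as in (1), and "condition" refers to Definition 2.

*Proof of Theorem 2.* Let $S$ consist of the points $s$ that satisfy $s\preceq F(s)$ and lie below every $t$ with $F(t)\preceq t$. It contains the least element of $L$. Since $F$ is nondecreasing, $F(S)\subset S$, and $S$ contains the supremum of each of its nonempty chains. By Zorn's lemma, $S$ has a maximal element $s$. As $s\preceq F(s)\in S$, we have $F(s)=s$. ∎

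**Lemma 1.** *$\mathcal V$ and $\mathcal L$ have least elements, and their nonempty chains have suprema and infima.*

*Proof.* The least elements are $0$ and $(0,\delta_{\underline x})$. A chain in $\mathcal V$ is also ordered pointwise, so as an increasing net it converges pointwise to some $v^*\in\mathcal V$. Being nonnegative and nondecreasing is preserved by pointwise limits. Thus $v^*$ is above each member of the chain and below each upper bound. Infima are obtained in the same way. Since $\mathfrak F$ is a complete lattice, the claim for $\mathcal L$ follows coordinatewise. ∎

The next lemma is the core of the proof.

**Lemma 2.** *$\mu_s(x)$ is nondecreasing in $x$ and $s$, and $\Psi$ is a nondecreasing map of $\mathcal L$ into itself.*

*Proof.* Fix $s=(v,f)\preceq s'=(v',f')$ and $x\le x'$. Write $W=W_s$ and $W'=W_{s'}$. Then
$$W'-W=\big[\pi(\cdot,\cdot,f')-\pi(\cdot,\cdot,f)\big]+\beta E_{f'}(v'-v)+\beta\big[E_{f'}v-E_fv\big].$$
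Each of the three terms is nonnegative and nondecreasing in $(x,a)$, by (1) and conditions 2–4. Also, $W$ is supermodular by conditions 1 and 3. Hence, for all state–action pairs $p,q$,
$$W(p)-W(p\wedge q)\le W(p\vee q)-W(q)\le W'(p\vee q)-W'(q).\tag{2}$$

*Values.* For $a\in\mathcal A(x)$ and $a'\in\mathcal A(x')$, apply (2) with $p=(x',a')$ and $q=(x,a)$. By condition 5,
$$W(x',a')+W'(x,a)\le W(x,a\wedge a')+W'(x',a\vee a')\le T_s(x)+T_{s'}(x').$$
Taking suprema over $a$ and $a'$ shows that $T_{s'}-T_s$ is nondecreasing. It is nonnegative because $W'\ge W$.

To see that $T_s\in\mathcal V$, note that $0\le T_s\le1$ by (1), and let $a\in\mathcal A(x)$. If $a\in\mathcal A(x')$, then $W(x,a)\le W(x',a)\le T_s(x')$. Otherwise, by condition 5, every element of $\mathcal A(x')$ exceeds $a$. Conditions 3 and 5 then give
$$T_s(x')\ge\sup_{a'\in\mathcal A(x')}\pi(x',a',f)+\beta E_fv(x,a)\ge W(x,a).$$
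Thus $T_s(x)\le T_s(x')$.

*Strategies.* Suppose that a record $a$ at $(x,s)$ exceeds $\mu_{s'}(x')$. By condition 5, $a\in\mathcal A(x')$, and every $b\in\mathcal A(x')$ with $b\le a$ lies in $\mathcal A(x)$. For such $b$, (2) with $p=(x,a)$ and $q=(x',b)$ gives
$$0\le W(x,a)-W(x,b)\le W'(x',a)-W'(x',b).\tag{3}$$
So $a$ is a record at $(x',s')$, a contradiction. Hence $\mu_s(x)\le\mu_{s'}(x')$.

*Distributions.* For nondecreasing $u$, let $h(y)=E_fu(y,\mu_s(y))$ and $h'(y)=E_{f'}u(y,\mu_{s'}(y))$. By condition 3 and the preceding paragraph, both are nondecreasing and $h\le h'$. Taking $u$ to be indicators of half-lines, which generate the Borel sets, shows that $Q(\mu_s,f)$ is defined. Finally,
$$\int u\,dQ(\mu_s,f)=\int h\,df\le\int h\,df'\le\int h'\,df'=\int u\,dQ(\mu_{s'},f').\qquad∎$$

The last lemma is the usual verification argument.

**Lemma 3.** *Suppose that $s=(v,f)\in\mathcal L$ and $T_s=v$. Then $v=V^*(\cdot\mid f)$, and $\nu\in\mathcal P(f)$ if and only if $W_s(x,\nu(x))=v(x)$ for all $x$.*

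*Proof.* For a strategy $\nu$, let $g(x)=v(x)-W_s(x,\nu(x))\ge0$. Since $v$ is bounded, summing along the path of $\nu$ from $x$ telescopes to
$$v(x)-V(x\mid\nu,f)=\mathbb E\Big[\sum_{t\ge0}\beta^tg(x_t)\Big].\tag{4}$$
We can choose $\nu$ to make $g$ uniformly as small as we wish, so $v=V^*(\cdot\mid f)$. The right side of (4) vanishes for every $x$ exactly when $g\equiv0$. ∎

*Proof of Theorem 1.* By Lemmas 1 and 2 and Theorem 2, $\Psi$ has a fixed point $s=(v,f)$. Then $\mu=\mu_s$ is nondecreasing, $Q(\mu,f)=f$, and $T_s=v$.

Suppose that $\mathcal P(f)$ is nonempty, and fix $x$. By Lemma 3, the set $M$ of maximizers of $W_s(x,\cdot)$ on $\mathcal A(x)$ is nonempty. Every maximizer is a record, and a record above a maximizer is a maximizer. Hence $\mu(x)=\sup M$. For $a\in M$, condition 3 gives
$$v(x)=W_s(x,a)\le\pi(x,a,f)+\beta E_fv(x,\mu(x)).\tag{5}$$
Let $a$ approach $\mu(x)$ within $M$. Continuity of $\pi$ in $a$ yields $v(x)\le W_s(x,\mu(x))$, so $\mu(x)\in M$. By Lemma 3, $\mu\in\mathcal P(f)$. ∎

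## Appendix B. Proofs: Section 3.2

*Proof of Proposition 1.* Fix $f$, and apply Theorem 2 to the map $v\mapsto T_{(v,f)}$ on $\mathcal V$. By Lemma 3, the fixed point is $v_f:=V^*(\cdot\mid f)$. Thus
$$v_f\in\mathcal V,\qquad T_{(v_f,f)}=v_f,\qquad v_f\preceq w\ \text{ whenever }\ T_{(w,f)}\preceq w.\tag{6}$$
We claim that $W_{(v_f,f)}(x,\cdot)$ is upper semicontinuous. Its maximizers on $\mathcal A(x)$ then form a nonempty compact set, and Lemma 3 completes the proof.

Under (a) the claim is immediate. Under (b), suppose that $v\in\mathcal V$ is upper semicontinuous. Then $W_{(v,f)}$ is upper semicontinuous in $(x,a)$, by the portmanteau theorem. So is $T_{(v,f)}$, because $\{T_{(v,f)}\ge c\}$ is the projection of the compact set of feasible pairs with $W_{(v,f)}\ge c$. The map $v\mapsto T_{(v,f)}$ is a $\beta$-contraction in the supremum norm, so $v_f$ is the uniform limit of its iterates from $0$. Hence $v_f$ is upper semicontinuous, and the claim follows. ∎

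*Proof of Corollary 1.* Normalization only rescales $\varepsilon$. Put $\eta=(1-\beta)\varepsilon$, and relax the definition of a record to require $W_s(x,a)\ge W_s(x,b)-\eta$. Lemma 2 holds as before, with $-\eta$ in place of $0$ in (3). Take a fixed point $s=(v,f)$ and let $\mu=\mu_s$.

The set $M=\{a\in\mathcal A(x):W_s(x,a)\ge v(x)-\eta\}$ is nonempty and consists of records. The supremum of $W_s(x,\cdot)$ over $M$ is $v(x)$, so a record above all of $M$ would itself belong to $M$. Hence $\mu(x)=\sup M$. The limit argument in (5), with lower bound $v(x)-\eta$, shows that $\mu(x)\in M$. Now (4) gives $V^*(x\mid f)-V(x\mid\mu,f)\le\eta/(1-\beta)=\varepsilon$. ∎

## Appendix C. Proof: Section 3.3

*Proof of Corollary 2.* Let $(\nu,f)$ be any equilibrium, and put $s=(v_f,f)$. By (6) and Lemma 3, $T_s=v_f$ and each $\nu(x)$ maximizes $W_s(x,\cdot)$.

*Largest equilibrium.* Maximizers are records, so $\nu\le\mu_s$. By condition 3, $f=Q(\nu,f)\preceq Q(\mu_s,f)$, and hence $s\preceq\Psi(s)$.

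Let $w=V^*(\cdot\mid\delta_{\overline x})$ and $\tau=(w,\delta_{\overline x})$. Then $\Psi(\tau)\preceq\tau$. Also $T_{(w,f)}\preceq T_\tau=w$, so $s\preceq\tau$ by (6). Apply Theorem 2, with the order reversed, to $\Psi$ on $\{t\in\mathcal L:t\preceq\tau\}$. This gives a fixed point $\overline s=(\overline v,\overline f)$ that lies above every such $s$. By Proposition 1 and the proof of Theorem 1, $(\mu_{\overline s},\overline f)$ is an equilibrium. It satisfies $f\preceq\overline f$ and $\nu\le\mu_s\le\mu_{\overline s}$.

*Smallest equilibrium.* For $t\in\mathcal L$, call $a\in\mathcal A(x)$ a *reverse record* at $(x,t)$ if $W_t(x,a)\ge W_t(x,b)$ for all $b\in\mathcal A(x)$ with $b\ge a$. Let $\lambda_t(x)\in\mathcal A(x)$ be the infimum of the reverse records.

Let $x\le x'$ and $t\preceq t'$, and suppose that a reverse record $a$ at $(x',t')$ is less than $\lambda_t(x)$. Then $a\in\mathcal A(x)$. Every $b\in\mathcal A(x)$ with $b\ge a$ lies in $\mathcal A(x')$, and (2) gives
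$$W_t(x,b)-W_t(x,a)\le W_{t'}(x',b)-W_{t'}(x',a)\le0.$$
So $a$ is a reverse record at $(x,t)$, a contradiction. Thus $\lambda_t(x)\le\lambda_{t'}(x')$.

The rest of the proof of Lemma 2 now applies to the map $\Psi_-$ obtained from $\Psi$ by using $\lambda_t$ in place of $\mu_t$. Let $\underline s=(\underline v,\underline f)$ be the fixed point of $\Psi_-$ given by Theorem 2. By Lemma 3 and the proof of Proposition 1, the maximizers of $W_{\underline s}(x,\cdot)$ form a nonempty compact set. Its least element is the least reverse record, so $(\lambda_{\underline s},\underline f)$ is an equilibrium.

Finally, $\lambda_s\le\nu$, so $\Psi_-(s)\preceq s$ and therefore $\underline s\preceq s$. This gives $\underline f\preceq f$ and $\lambda_{\underline s}\le\lambda_s\le\nu$. ∎
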